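\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\def\Ric{\operatorname{Ric}}
\def\tr{\operatorname{tr}}
\def\p{\partial}
\def\e{\varepsilon}
\def\R{\mathbb{R}}

\begin{document}

\title{Area non-increasing maps and the Hopf fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee--Tam--Wan proved a rigidity theorem for area non-increasing maps $M^m\to N^n$ under curvature conditions which exclude the Hopf fibrations. For positively curved $M$ and all $m>n\ge3$, we improve the constants in these conditions. When $m-n\le c_0n$, with $c_0$ an absolute constant, we reach the optimal Ricci curvature condition, in which the Hopf fibrations give equality. For distance non-increasing maps we reach it in all dimensions. The proofs use a flow which adds a diffusion along the fibers to the graphical mean curvature flow.
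\end{abstract}

\maketitle

\section{Introduction}

Let $f:(M^m,g)\to(N^n,h)$ be a smooth map between closed connected manifolds, with singular values $\lambda_1\ge\lambda_2\ge\cdots$. It is distance non-increasing if $\lambda_1\le1$, and area non-increasing if $\lambda_1\lambda_2\le1$. Following a question of Gromov \cite{Gromov}, Tsui--Wang \cite{TW} showed by mean curvature flow that maps between unit spheres with $\lambda_1\lambda_2<1$ are null-homotopic. The curvature assumptions were relaxed by Lee--Lee \cite{LL} and Tsai--Tsui--Wang \cite{TTW}, and the borderline case was settled by Lee--Tam--Wan \cite{LTW}.

Suppose that $k=m-n>0$. Let $\kappa$ and $\tau$ denote the minimum and maximum of the sectional curvature. For $\mu\ge0$ consider the conditions
\begin{align}
&\Ric^g_{\min}-\Ric^h_{\max}+(k+\mu)\kappa_M\ge0,\tag{$\mathbf A_\mu$}\\
&(n-1)\tau_N\le(2k+\mu+n-1)\kappa_M.\tag{$\mathbf B_\mu$}
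\end{align}
By \cite[Theorem 1.1]{LTW}, if $n\ge3$ and either $(\mathbf A_0)$ holds with $\kappa_M+\kappa_N>0$, or $(\mathbf B_0)$ holds with $\kappa_M>0$, then an area non-increasing map is null-homotopic or a Riemannian submersion. Those authors observe that their theorem is not sharp, since it misses the Hopf fibration $\mathbb S^{2p+1}\to\mathbb{CP}^p$. In fact every Hopf fibration gives equality in $(\mathbf A_k)$. Our main result reaches this value of $\mu$ when the fiber dimension is small compared with $n$.

\begin{thm}\label{t-area}
There is an absolute constant $c_0>0$ with the following property. Let $m>n\ge3$, $\kappa_M>0$ and $0<\mu\le\min\{k,c_0n\}$. Assume one of the following:
\begin{enumerate}
\item[(i)] $(\mathbf A_\mu)$ holds, $\kappa_N\ge0$, and $\max\{\tau_M,\tau_N\}\le 4nk\kappa_M/\mu$;
\item[(ii)] $(\mathbf B_\mu)$ holds.
\end{enumerate}
Then every area non-increasing map $M\to N$ is null-homotopic or a Riemannian submersion with totally geodesic fibers. The second case requires $\mu=k$.
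\end{thm}

Part (ii) strengthens the corresponding part of \cite{LTW} for all $m>n\ge3$. So does part (i) when $\kappa_M>0$ and $\kappa_N\ge0$, since the upper bound on $\tau_M,\tau_N$ holds for any given pair once $\mu$ is small. If $k\le c_0n$ we may take $\mu=k$. No $\mu>k$ is allowed in (i): slightly shrinking the base of a Hopf fibration would give a counterexample.

For distance non-increasing maps the restrictions on dimension and pinching disappear.

\begin{thm}\label{t-dist}
Let $m>n\ge2$ and $\kappa_M>0$. Assume $(\mathbf A_k)$ with $\kappa_N\ge0$, or assume $(\mathbf B_k)$. Then every distance non-increasing map $M\to N$ is null-homotopic or a Riemannian submersion with totally geodesic fibers.
\end{thm}

Both conditions are optimal here, since $\mathbb S^7\to\mathbb S^4(\frac12)$ gives equality in both. In the next statement the domains are unit spheres, and the targets have the metrics for which the Hopf fibrations are Riemannian submersions.

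\begin{cor}\label{c-hopf}
Each of the following maps is null-homotopic or, up to isometries, the Hopf fibration:
\begin{enumerate}
\item[(a)] an area non-increasing map $\mathbb S^{2p+1}\to\mathbb{CP}^p$, $p\ge2$;
\item[(b)] an area non-increasing map $\mathbb S^{4p+3}\to\mathbb{HP}^p$, $p\ge3/(4c_0)$;
\item[(c)] a distance non-increasing map $\mathbb S^{4p+3}\to\mathbb{HP}^p$, $p\ge1$, or $\mathbb S^{15}\to\mathbb S^8(\frac12)$.
\end{enumerate}
\end{cor}

In (a), the earlier thresholds for $\lambda_1\lambda_2$ were $\frac{2p}{2p+1}$ in \cite{TTW} and $\frac{2p+1}{2p+2}$ from \cite{LTW}. To cover all $p\ge2$ we prove (a) by the classical Hodge-theoretic estimate of the Hopf invariant. The sharp bound for $\mathbb S^3\to\mathbb S^2$ is known, and is attributed to Guth and Lee in \cite{GMMS}. For maps with nonzero Hopf invariant, (c) is due to DeTurck--Gluck--Storm \cite{DGS}. In another direction, Lee--Wan \cite{LW} removed the sectional curvature assumption on $M$ for maps with $\lambda_1^2+\lambda_2^2\le2$, assuming $\Ric^g_{\min}\ge\Ric^h_{\max}$ and $\kappa_N>0$.

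We do not know whether Theorem \ref{t-area} holds with $\mu=k$ in all dimensions. Our $c_0$ is small and we do not compute it. In particular, the area version of (c) remains open for small $p$ and for $\mathbb S^{15}\to\mathbb S^8(\frac12)$.

At a Riemannian submersion, the mean curvature flow diffuses twice as fast in the vertical directions as in the horizontal ones. We use a flow for which this ratio is as large as three. Instead of the area non-increasing condition, it preserves the weaker condition
\[
\frac{\lambda_1^2}{1+\delta+\lambda_1^2}+\frac{\lambda_2^2}{1+\delta+\lambda_2^2}+\frac{\delta\lambda_3^2}{1+\delta+\lambda_3^2}\le1
\]
for a small $\delta>0$. As in \cite{LTW}, rigidity then comes from the strong maximum principle.

Section 2 introduces the flow and gives a criterion for long-time existence. Section 3 contains the evolution equations, the monotonicity for area non-increasing maps, and finally the proofs of Theorem \ref{t-dist} and Corollary \ref{c-hopf}.

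\section{Preliminaries: a weighted graphical flow, short time and long time existence}

\subsection{The flow equation and short-time existence}

Fix $\theta\ge1$. Let $\{u_l\}_{l\le m}$ and $\{v_i\}_{i\le n}$ be singular frames of $df$, orthonormal for $g$ and $\theta^{-1}h$. The singular values $\lambda_l$ always refer to $h$, and $\lambda_l=0$ for $l>n$. Put
\[
S_l=\frac{\theta-\lambda_l^2}{\theta+\lambda_l^2},\qquad C_l=\sqrt{1-S_l^2},
\]
so that $-1<S_1\le\dots\le S_m=1$. The endomorphism $S$ with $Su_l=S_lu_l$ depends smoothly on $df$. Let $\psi\ge0$ be a smooth function on $[-1,1]$, and let $\beta\ge0$ be a smooth function of traces of smooth functions of $S$. Set $b=1+\beta\psi(S)$, with eigenvalues $b_l$. Our flow is
\begin{equation}\label{e-flow}
\p_tf=\sum_l\frac{1+S_l}2\,b_l\,\nabla df(u_l,u_l)=:a^{jl}(df)\nabla_j\nabla_lf.
\end{equation}
For $\beta=0$ it is the graphical mean curvature flow in $(M\times N,g\oplus\theta^{-1}h)$.

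The system is strictly parabolic with scalar principal symbol. By standard theory it has a smooth short-time solution, which depends continuously on the data. By Schauder estimates, the solution continues as long as $df$ and $\nabla df$ stay bounded. We write $L=\p_t-a^{jl}\nabla_j\nabla_l$.

\subsection{Geometry of the graph}

As in \cite{TW}, use the tangent and normal frames
\[
e_l=\sqrt{\tfrac{1+S_l}2}\,u_l+\sqrt{\tfrac{1-S_l}2}\,v_l,\qquad
\nu_i=-\sqrt{\tfrac{1-S_i}2}\,u_i+\sqrt{\tfrac{1+S_i}2}\,v_i .
\]
The parallel tensor $\mathfrak s=g-\theta^{-1}h$ satisfies
\begin{equation}\label{e-s}
\mathfrak s(e_j,e_l)=S_j\delta_{jl},\quad \mathfrak s(e_l,\nu_i)=-C_i\delta_{il},\quad \mathfrak s(\nu_i,\nu_j)=-S_i\delta_{ij}.
\end{equation}
Let $A^i_{jl}=\langle A(e_j,e_l),\nu_i\rangle$ be the second fundamental form, with $A^i=0$ for $i>n$. Write $|A^{<r}|^2=\sum_{i<r}|A^i|^2$, and similarly $|A^{\le r}|$.

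Under \eqref{e-flow} the graph has normal velocity $V=\sum_lb_lA(e_l,e_l)$. Its tangential velocity is the $b$-trace of the difference between the induced connection and that of $g$. Hence, in the normal parametrization, $L=\p_t-\sum_lb_l\nabla_{e_l}\nabla_{e_l}$ with the induced connection.

For a continuous function $\varphi$, inequalities are meant in the barrier sense. That is, $L\varphi\ge K$ at a point if for every real $K'<K$ there is a smooth $\tilde\varphi\ge\varphi$ nearby, equal to $\varphi$ at the point, with $L\tilde\varphi\ge K'$ there. The symbol $\nabla\varphi$ then denotes the gradient of the barriers. Such inequalities can be added, they hold in the viscosity sense, and the weak and strong maximum principles apply to them.

\subsection{Long-time existence}

The argument of Wang \cite{Wang02} uses Huisken's monotonicity formula, which is not available for \eqref{e-flow}. We use a Liouville theorem instead. Its second step is Caffarelli's improvement of flatness \cite{Caf}.

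\begin{thm}\label{t-long}
Let $\mathcal K$ be a compact $O(n)\times O(m)$-invariant set of $n\times m$ matrices. Suppose there are $c>0$ and a continuous function $G$ on $\mathcal K$ such that
\[
L(G(Du))\ge c|D^2u|^2
\]
for every smooth solution $u$ of \eqref{e-flow} between Euclidean spaces with $Du\in\mathcal K$. Then a solution on $M\times[0,t_1)$, $t_1<\infty$, with $df\in\mathcal K$ extends past $t_1$.
\end{thm}

\begin{proof}
We use three facts about uniformly parabolic equations $\p_tw=a^{jl}D_{jl}w$ with measurable coefficients; see \cite{Krylov,Wang92}.
\begin{enumerate}
\item[(1)] Nonnegative viscosity supersolutions satisfy the weak Harnack inequality.
\item[(2)] For some $\gamma>0$, interior $L^\gamma$ norms of $Dw$ are bounded by a constant times $\sup|w|$.
\item[(3)] If $w_j$ are uniformly bounded solutions whose coefficients converge in measure to a constant matrix, then a subsequence converges locally uniformly to a solution of the limit equation.
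\end{enumerate}
Fact (3) follows from the Krylov--Safonov H\"older estimate and the Aleksandrov--Krylov maximum principle.

If the flow does not extend, rescale at points where $|\nabla df|$ attains its running maximum. In the limit we get a smooth solution $u:\R^m\times(-\infty,0]\to\R^n$ with $Du\in\mathcal K$, $u(0,0)=0$, $D^2u$ bounded and $D^2u(0,0)\ne0$. We show that $u$ is affine, which is a contradiction.

{\it Step 1.} Each entry $v$ of $Du$ satisfies $|Lv|\le C|D^2u|^2$. So $G(Du)$ and $G(Du)+\e v$ are bounded supersolutions for small $\e>0$. By (1), a bounded supersolution $\varphi$ satisfies $\varphi(Rx,R^2t)\to\inf\varphi$ locally in measure as $R\to\infty$. Hence the gradient of $u_R=R^{-1}u(Rx,R^2t)$ converges locally in measure to a constant matrix $X$. Comparison with multiples of $(|x|^2+C(t-t_0))^{1/2}$ gives $|u|\le C(|x|+|t|^{1/2})$. By (3), $u_R\to Xx$ locally uniformly.

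{\it Step 2.} Let $U_r=B_r\times(-r^2,0]$. We claim there are $\rho\in(0,\frac12)$ and $\e_0>0$ with the following property. If a solution $v$ with $Dv\in\mathcal K$ satisfies $|v-\ell|\le\e\le\e_0$ on $U_1$ for an affine function $\ell(x)$, then $|v-\ell'|\le\rho\e/2$ on $U_\rho$ for some affine $\ell'(x)$.

Choose $\rho$ so that every solution of $\p_tw=a^{jl}(Y)D_{jl}w$, $Y\in\mathcal K$, with $|w|\le1$ on $U_1$ is within $\rho/4$ of an affine function of $x$ on $U_\rho$. Suppose the claim fails for $v_j,\ell_j$ and $\e_j\to0$. We may assume $D\ell_j\to Y$. Applying (2) to $w_j=(v_j-\ell_j)/\e_j$ gives $Dv_j\to Y$ in measure, so $Y\in\mathcal K$. Now (3), applied to $w_j$, contradicts the choice of $\rho$.

{\it Step 3.} Fix $r>0$ and let $R=\rho^{-j}r$ with $j$ large. By Step 1, Step 2 applies to $u_R$. After $j$ iterations, $u$ is within $2^{-j}\e_0r$ of an affine function on $U_r$. Let $j\to\infty$.
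\end{proof}

\section{Proof of the main theorems}

\subsection{Evolution equations}

From now on $\psi$ is nondecreasing. Let $K^g_{il}$ and $K^h_{il}$ be the sectional curvatures of $g$ and $h$ on $u_i\wedge u_l$ and $v_i\wedge v_l$, with $K^h_{il}=0$ for $l>n$. Put $F_r=S_1+\dots+S_r$ and $\beta_j=\p\beta/\p S_j$. Define
\begin{gather*}
d_{jl}=\beta\,\frac{\psi(S_j)-\psi(S_l)}{S_j-S_l}\ge0,\qquad w_{ijl}=C_iA^j_{il}+C_jA^i_{jl},\\
R_i=\frac12\sum_{l\ne i}b_l\big[(1+S_l)K^g_{il}-\theta(1-S_l)K^h_{il}\big],\\
J_i=2\Big(\sum_{j\le n}\beta_jC_jC_iA^j_{ij}\Big)\Big(\sum_l\psi(S_l)A^i_{ll}\Big).
\end{gather*}
Difference quotients at equal arguments are derivatives. The next computation extends those in \cite{TW,LTW}. The rotation of frames is the device of Andrews' tensor maximum principle \cite{Andrews}.

\begin{lma}\label{l-evo}
For $r\le n$ we have $LF_r\ge2Q_r+\sum_{i\le r}C_i^2R_i$ and $\nabla_lF_r=-2\sum_{i\le r}C_iA^i_{il}$, where
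\begin{align*}
Q_r=\sum_{i\le r}\Big[&\sum_{j,l}b_l(S_i+S_j)(A^i_{jl})^2+2\sum_{j,l}d_{jl}C_j(w_{ijl}-C_jA^i_{jl})A^i_{jl}\\
&+\sum_{r<j\le n}\sum_l\frac{b_lw_{ijl}^2}{S_j-S_i}+J_i\Big].
\end{align*}
Here $w^2/0$ means $+\infty$ if $w\ne0$, and $0$ if $w=0$.
\end{lma}

\begin{proof}
Let $\Sigma$ be the restriction of $-\mathfrak s$ to the normal bundle. Its eigenvalues are $S_1,\dots,S_n$. Extend $\nu_i$ by parallel transport in time and along radial geodesics. By \eqref{e-s},
\begin{gather*}
\nabla_l\Sigma_{ij}=-w_{ijl},\qquad \p_t\Sigma_{ii}=-2C_i\nabla_iV^i,\\
\nabla_l\nabla_l\Sigma_{ii}=-2C_i\nabla_lA^i_{li}-2\sum_j(S_i+S_j)(A^i_{jl})^2.
\end{gather*}
The Codazzi equation gives $\sum_lb_l(\nabla_iA^i_{ll}-\nabla_lA^i_{li})=-\frac12C_iR_i$. Therefore
\[
L\Sigma_{ii}=2\sum_{j,l}b_l(S_i+S_j)(A^i_{jl})^2-2C_i\sum_{j,l}(\nabla_ib_{jl})A^i_{jl}+C_i^2R_i .
\]
In this formula we substitute
\[
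\nabla_ib_{jl}=-d_{jl}(C_jA^j_{il}+C_lA^l_{ij})-2\delta_{jl}\psi(S_l)\sum_{p\le n}\beta_pC_pA^p_{ip}
\]
and $C_iA^j_{il}=w_{ijl}-C_jA^i_{jl}$. This gives all the terms except the fractions.

The sum $\sum_{i\le r}\Sigma(\tilde\nu_i,\tilde\nu_i)$ is an upper barrier for $F_r$ for every orthonormal frame $\tilde\nu$ which equals $\nu$ at the point. Take $\tilde\nu=\exp(\sum_lx^l\Gamma_l)\nu$ in normal coordinates, where $\Gamma_l$ is skew with free entries $\Gamma_l^{ij}$, $i\le r<j$. The gradient is unchanged, and $L$ of the barrier increases by
\[
\sum b_l\big(4\Gamma_l^{ij}w_{ijl}-2(\Gamma_l^{ij})^2(S_j-S_i)\big).
\]
Take the supremum over $\Gamma$.
\end{proof}

For numbers $s,S,S'\in[-1,1]$ and $\beta\ge0$, write $b=1+\beta\psi(S)$, $b'=1+\beta\psi(S')$, $d=(b-b')/(S-S')$, and
\begin{align*}
P_\beta(s;S,S')={}&b'(s+S)+b(s+S')-2d(2-S^2-S'^2)\\
&-d^2\Big(\frac{(1-S^2)(S-s)_+}{b'}+\frac{(1-S'^2)(S'-s)_+}{b}\Big).
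\end{align*}
This function is Lipschitz, nondecreasing in $s$, and concave in $\beta$. Let $P_{ijl}=P_\beta(S_i;S_j,S_l)$.

Complete the square in $w_{ijl}$ for $j>r$, keeping a fraction $\xi\in[0,\frac12]$ of the terms $b_jw_{ijj}^2/(S_j-S_i)$. Since $A^i_{jl}=A^i_{lj}$, we get
\begin{equation}\label{e-Q}
\begin{split}
Q_r\ge I_r+\sum_{i\le r}\Big[&\frac12\sum_{j,l}P_{ijl}(A^i_{jl})^2+\frac\xi2\sum_{r<j\le n}w_{ijj}^2\\
&-4\xi\sum_jd_{jj}^2(A^i_{jj})^2+J_i\Big],
\end{split}
\end{equation}
where $I_r=2\sum_{i,j\le r}\sum_ld_{jl}C_jw_{ijl}A^i_{jl}$. We bound $I_r$ in two ways. Expanding $w_{ijl}$ and dropping squares gives the first bound below, and symmetrizing in $i,j$ gives the second:
\begin{equation}\label{e-I}
I_r\ge-C|A^{<r}||A^{\le r}|,\qquad I_r\ge\sum_{i,j\le r}\sum_l(d_{il}-d_{jl})C_iw_{ijl}A^j_{il}.
\end{equation}

We now choose $\psi$.

\begin{lma}\label{l-psi}
There are constants $\sigma\in(0,\frac12)$, $s_*>0$, $c_1>0$ and a smooth nondecreasing $\psi:[-1,1]\to[0,1]$ with the following properties. We have $\psi=0$ on $[-1,\sigma]$, $\psi(1)=1$, and $\psi(S)\le2S^3$ for $S\ge0$. If $0\le s_0\le s_*$ and $\bar\beta=(1+3s_0)/2$, then
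\[
P_{\bar\beta}(s_0;S,S')\ge0\ \text{ on }[s_0,1]^2,\qquad P_{\bar\beta}(s_0;S,S)\ge c_1\ \text{ on }[\sigma,1].
\]
\end{lma}

\begin{proof}
First let $s_0=0$ and $P=P_{1/2}(0;\cdot,\cdot)$. Write $S=(1-y^2)/(1+y^2)$ with $y\in[0,1]$, and put $a=2b/(1+y^2)$. Define $y',a'$ likewise, and let $E=(a'-a)/(y^2-y'^2)$. Substituting $d=\frac14(1+y^2)(1+y'^2)\big(E(1+y^2)-a'\big)$ and the symmetric expression gives $P=\frac12(1+y^2)(1+y'^2)\mathcal P$, where
\[
\mathcal P=a+a'-2(y^2+y'^2)E-E^2\Big(\frac{y^2(1-y^2)}{a'}+\frac{y'^2(1-y'^2)}{a}\Big).
\]
Consider the model $\psi_0(y)=(1-y)^3/(1+y)$. For it $a=(3-y)/(1+y)$, and
\[
(1+y)(1+y')\mathcal P=\frac{y(1-y)}{y+y'}\Big[6+2y'-\frac{16y}{(y+y')(3-y')}\Big]+(y\leftrightarrow y').
\]
Since $y/(y+y')\le1/(1+y')$ and $(1+y')(3-y')\ge3$, the bracket is at least $\frac23$. So $\mathcal P>0$ away from the four corners of the square.

We must smooth $\psi_0$ at $y=0$ and cut it off near $y=1$. Let $\phi$ be smooth and nondecreasing, with $\phi=0$ on $(-\infty,1]$ and $\phi=1$ on $[2,\infty)$. Put
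\[
\psi=\phi\Big(\frac{1-y}\sigma\Big)\psi_0(\rho(y)),\qquad\rho(y)=\frac{\sqrt{y^2+\sigma^2}-\sigma}{\sqrt{1+\sigma^2}-\sigma},
\]
and $\psi=0$ for $S\le0$. This is a smooth function of $S$. Since $1-y\le S$, it has the first three properties when $\sigma$ is small. As $\sigma\to0$, we have $\psi\to\psi_0$ uniformly, and in $C^1_{\rm loc}$ on $y>0$. Near the corners we have the following estimates, uniformly for small $\sigma$.

Near $y=y'=0$, we have $a,a'=3+o(1)$ and $0\le E\le(4+o(1))/(y+y')$. Hence $\mathcal P\ge6-\frac{16}3-o(1)>0$.

Near $S=S'=0$, we have $\psi'(S)=O(S^2)$. Hence $P\ge\frac12(S+S')$.

Near $(S,S')=(0,1)$, put $v=\frac12(1-\psi(S'))$. Expansion gives
\[
P=\tfrac13S+2v+O(S^2+vS+1-S').
\]
Also $v\ge\frac12\rho(y')\ge(1-S')/(4y'+8\sigma)$. Hence $P\ge\frac14(S+1-S')$ in a fixed neighborhood. The corner $(1,0)$ is symmetric.

Outside these neighborhoods, $P$ converges uniformly to its positive model value. So we can fix $\sigma$ such that $P>0$ on $[0,1]^2$ except at $(0,0)$, $(0,1)$ and $(1,0)$, and such that $\p_SP>0>\p_{S'}P$ at $(0,1)$.

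Now let $s_0>0$ be small. On $[s_0,1]^2$, the function $P_{\bar\beta}(s_0;\cdot,\cdot)$ is $C^1$-close to $P$, and
\[
P_{\bar\beta}(s_0;s_0,1)=1+3s_0-2\bar\beta=0.
\]
So it is nonnegative near $(s_0,1)$ and $(1,s_0)$. By continuity it is positive on the rest of $\{\max(S,S')\ge\sigma\}$. On the remaining set it equals $2s_0+S+S'\ge0$.
\end{proof}

Next we treat the curvature terms. Normalize $\kappa_M=1$, let $0<\mu\le k$, and put
\[
s_0=\frac{\theta-1}{\theta+1},\qquad s_l=S_l-s_0,\qquad\beta_*=s_0+\frac{(1+s_0)\mu}{2k}\le\bar\beta.
\]
Thus $s_l=0$ exactly when $\lambda_l=1$. Under $(\mathbf A_\mu)$ with $\kappa_N\ge0$, set $\alpha_{il}=K^g_{il}$ and $\gamma_{il}=K^h_{il}$. Under $(\mathbf B_\mu)$, set $\alpha_{il}=1$ and $\gamma_{il}=\max\{\tau_N,0\}$. In both cases $1\le\alpha_{il}\le K^g_{il}$, $\gamma_{il}\ge\max\{K^h_{il},0\}$, and
\begin{equation}\label{e-slack}
\sum_{l\le n,\,l\ne i}\gamma_{il}\le\sum_{l\ne i}\alpha_{il}+k+\mu-\e_1
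\end{equation}
with $\e_1=0$. If we multiply $h$ by a constant greater than $1$ and divide $\gamma_{il}$ by it, then \eqref{e-slack} holds with some $\e_1>0$.

Let $W_{il}=\alpha_{il}+\theta\gamma_{il}\ge1$. Since $\theta(1-s_0)=1+s_0$, we have
\[
(1+S_l)\alpha_{il}-\theta(1-S_l)\gamma_{il}=(1+s_0)(\alpha_{il}-\gamma_{il})+s_lW_{il}\qquad(l\le n).
\]
For $l>n$ we have $b_l(1+S_l)=(1+s_0)+(1-s_0+2\beta)$. Hence \eqref{e-slack} gives
\begin{equation}\label{e-R}
2R_i\ge\e_1-2k(\beta_*-\beta)+\sum_{l\le n,\,l\ne i}\big(s_lW_{il}-\theta\beta\psi(S_l)(1-S_l)\gamma_{il}\big).
\end{equation}
Suppose $\beta\le1$ and $s_0\le\sigma/3$. For $S_l\ge\sigma$ we then have $\psi(S_l)(1-S_l)\le S_l/3\le s_l/2$. So every summand in \eqref{e-R} with $s_l\ge0$ is at least $s_l/2$.

\subsection{Monotonicity for area non-increasing maps}

Assume the hypotheses of Theorem \ref{t-area}, with $c_0\le1$. Then $\alpha_{il},\gamma_{il}\le4nk/\mu$. Put
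\[
\delta_0=\min\{s_*,\tfrac\sigma3,\tfrac1{288}\},\qquad\delta=\delta_0\mu/k,\qquad\theta=1+\delta,
\]
so that $\beta_*\le\mu/k$. With the weights $(q_1,q_2,q_3)=(1,1,\delta)$, define
\[
F=\sum_{i\le3}q_is_i=S_1+S_2-\delta(1-S_3),\qquad\Theta=S_1+S_2.
\]
Lemma \ref{l-evo} gives
\begin{equation}\label{e-LF}
LF\ge2Q+\sum_{i\le3}q_iC_i^2R_i,\qquad Q=(1-\delta)Q_2+\delta Q_3.
\end{equation}

\begin{lma}\label{l-contain}
If $\lambda_1\lambda_2\le1$, then $F\ge0$, with equality only if $\lambda_1=\lambda_2=\lambda_3=1$.
\end{lma}

\begin{proof}
This is clear if $\lambda_1\le1$. If $x=\lambda_1^2>1$, then $\lambda_2^2,\lambda_3^2\le1/x$. Hence
\[
\frac F2\ge\frac\theta{\theta+x}-\frac\theta{\theta x+1}>0.\qedhere
\]
\end{proof}

Let $T=\sum_{l=3}^ns_l$, $T'=\tr S-k-ns_0=\sum_{l=1}^ns_l$, and $Z=\tr\psi(S)^2\ge k$. Where $F\ge0$, we have
\begin{equation}\label{e-basic}
\begin{gathered}
s_3\ge0,\quad s_1\ge-2s_3,\quad \Theta\ge\delta(1-S_3),\quad C_1\ge C_2\ge C_3,\\
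ns_3\le3T,\quad T/2\le T'\le3T,\quad Z-k\le3\sum_{l\le n}(s_l)_+\le9T.
\end{gathered}
\end{equation}
Fix a smooth nonincreasing $\chi\ge0$ with $\chi(0)=1$, $|\chi'|\le2$, and $\chi(y)\le(1-y)_+$ for $y\ge0$. For $\e\in[0,1)$ we use the flow \eqref{e-flow} with
\begin{equation}\label{e-beta}
\beta=(1-\e)\,\beta_*\,\chi(\Lambda T'/n)\,\chi\big(\eta\log(Z/k)\big).
\end{equation}
The absolute constants are chosen in this order: $\Lambda\ge72/\sigma$ large, then $\eta$ small, then $c_0$ small. On the part of $\operatorname{supp}\beta$ where $F\ge0$, \eqref{e-basic} gives
\begin{equation}\label{e-supp}
s_3\le6/\Lambda\le\sigma/12,\qquad S_3<\sigma,\qquad\Theta\ge\delta/2,\qquad Z\le ke^{1/\eta}.
\end{equation}

\begin{lma}\label{l-curv}
Where $F\ge0$, we have $2\sum_{i\le3}q_iC_i^2R_i\ge C_1^2\big(\frac14T+\e_1-6k\e\big)$.
\end{lma}

\begin{proof}
We have $1-\chi(y)\le2y$ for $y\ge0$. So \eqref{e-basic} gives
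\[
k(\beta_*-\beta)\le k\e+(6\Lambda c_0+18\eta)T\le k\e+T/48.
\]
By \eqref{e-supp}, $\beta\psi(S_l)=0$ for $l\le3$. Summing \eqref{e-R}, we obtain
\begin{align*}
2\sum_{i\le3}q_iC_i^2R_i\ge{}&C_1^2\Big(\e_1-6k\e-\frac T8+\frac12\sum_{l=4}^ns_l\Big)+W_{12}(C_1^2s_2+C_2^2s_1)\\
&+\sum_{i=1,2}W_{i3}(C_i^2s_3+\delta C_3^2s_i).
\end{align*}
The last sum is at least $\frac12C_1^2s_3$.

Next, $C_1^2s_2+C_2^2s_1$ is at least $C_2^2(s_1+s_2)$ if $s_2\ge0$, and at least $C_1^2(s_1+s_2)$ if $s_2<0$. In either case it is at least $-\delta s_3C_1^2$. Finally,
\[
\delta s_3W_{12}\le12\delta_0ns_3\le36\delta_0T\le T/8.\qedhere
\]
\end{proof}

\begin{lma}\label{l-grad}
Let $\mathcal K$ be a compact subset of $\{F\ge0,\ \Theta>0\}$. There are $c',C'>0$, which may depend on $\mathcal K,m,n,\mu,\e$, such that the following hold where $df\in\mathcal K$.
\begin{enumerate}
\item[(i)] $Q\ge c'\e|A^{\le3}|^2-C'|\nabla F|^2$.
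\item[(ii)] If $s_1=\dots=s_n=0$, then $Q\ge c'\sum_{l>n}(A^1_{ll})^2-C'|\nabla F|^2$.
\item[(iii)] If $\e>0$ and $4\le r\le n$, then $Q_r\ge c'|A^r|^2-C'|A^{<r}|^2$.
\end{enumerate}
\end{lma}

\begin{proof}
In this proof $c$ and $C$ are absolute constants, independent of $\Lambda,\eta,c_0$. Call an index $l$ {\it heavy} if $df\in\operatorname{supp}\beta$ and $S_l>\sigma$, and {\it light} otherwise. The indices $1,2,3$ are always light. A pair $(j,l)$ is heavy if it contains a heavy index, and light otherwise. For light pairs, $d_{jl}=0$ and $P_{ijl}=2S_i+S_j+S_l$.

{\it Step 1: light pairs.} We claim that
\begin{equation}\label{e-z}
\sum_{i\le3}q_iS_iz_i^2\ge\frac\Theta6\sum_{i\le3}q_iz_i^2\qquad\text{if }\sum_{i\le3}q_iC_iz_i=0.
\end{equation}
This is trivial if $C_1=0$. Otherwise $z_1^2\le2(z_2^2+\delta z_3^2)$, so it suffices to bound the left side below by $\frac\Theta2(z_2^2+\delta z_3^2)$. That bound is clear if $S_1\ge0$.

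Suppose $S_1=-x<0$, and put $Y=S_2z_2^2+\delta S_3z_3^2$. By Cauchy--Schwarz,
\[
C_1^2z_1^2\le Y\Big(\frac{C_2^2}{S_2}+\frac{\delta C_3^2}{S_3}\Big).
\]
Moreover,
\[
C_1^2-\frac{xC_2^2}{S_2}=\frac{\Theta(1+xS_2)}{S_2},\qquad\frac{\delta C_3^2}{S_3}\le\Theta\Big(1+\frac1{S_2}\Big).
\]
Hence $Y-xz_1^2\ge\Theta Y/(S_2(1+x))\ge\frac\Theta2(z_2^2+\delta z_3^2)$, which proves \eqref{e-z}.

By compactness, for all $z$ the left side of \eqref{e-z} is at least
\[
\frac\Theta8\sum q_iz_i^2-C'\Big(\sum q_iC_iz_i\Big)^2.
\]
Apply this to $z_i=A^i_{il}$ for each light $l$, and use $S_i+S_j\ge\Theta$ for $i\ne j$. We obtain
\begin{equation}\label{e-light}
\frac12\sum_{i\le3}q_i\sum_{(j,l)\text{ light}}P_{ijl}(A^i_{jl})^2\ge\frac\Theta4\sum_{i\le3}q_i\sum_{(j,l)\text{ light}}(A^i_{jl})^2-C'|\nabla F|^2.
\end{equation}
For $r\ge4$ and light $(j,l)$ we simply have $P_{rjl}\ge2\Theta$. Off $\operatorname{supp}\beta$ all pairs are light and $I_r=J_i=0$, so the lemma follows there. From now on $df\in\operatorname{supp}\beta$.

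{\it Step 2: heavy pairs.} Let $(j,l)$ be heavy and $i\le n$. All eigenvalues of $S$ are at least $s_0-2s_3$. By Lemma \ref{l-psi} and the Lipschitz and monotonicity properties of $P$,
\[
P_{\bar\beta}(S_i;S_j,S_l)\ge-Cs_3,\qquad P_0(S_i;S_j,S_l)\ge\sigma-6s_3\ge\sigma/2.
\]
If $j=l$, the first bound improves to $c_1-Cs_3$. By \eqref{e-beta} and \eqref{e-basic}, we have $1-\beta/\bar\beta\ge\max\{\e,\Lambda s_3/6\}$. So concavity in $\beta$ gives, for $\Lambda$ large,
\begin{equation}\label{e-heavy}
P_{ijl}\ge c(\e+\Lambda s_3),\qquad P_{ijj}\ge c\quad(j\text{ heavy}).
\end{equation}
For $i,j\le3$, the difference $d_{il}-d_{jl}$ is at most $Cs_3$ in absolute value, and it vanishes unless $l$ is heavy. So for $r=2,3$, \eqref{e-I} gives
\[
I_r\ge-Cs_3\sum_{i,j\le r}\sum_{l\text{ heavy}}(A^i_{jl})^2.
\]
For $\Lambda$ large this is absorbed by \eqref{e-heavy}. We also fix an absolute $\xi>0$ so small that the negative $\xi$-term in \eqref{e-Q} is absorbed by \eqref{e-heavy}. Put
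\[
E_{i,r}=\delta\sum_{(j,l)\text{ light}}(A^i_{jl})^2+\sum_{l\text{ heavy}}(A^i_{ll})^2+\sum_{r<j\le n}w_{ijj}^2,\qquad E_r=\sum_{i\le r}E_{i,r}.
\]
Combining \eqref{e-Q}, \eqref{e-supp}, \eqref{e-light} and \eqref{e-heavy}, we find
\begin{equation}\label{e-almost}
Q\ge c\big[(1-\delta)E_2+\delta E_3\big]+c'\e|A^{\le3}|^2+\sum_{i\le3}q_iJ_i-C'|\nabla F|^2.
\end{equation}

{\it Step 3: the terms $J_i$.} Let $\omega^2=\delta^{-1}Z\sum_{j\le n}\beta_j^2$. Differentiating \eqref{e-beta} gives
\[
\sum_{j\le n}\beta_j^2\le C\beta_*^2\Big(\frac{\Lambda^2}n+\frac{\eta^2}Z\Big).
\]
Now use $\beta_*\le\mu/k\le1$, $\delta=\delta_0\mu/k$ and $Z\le ke^{1/\eta}$. We get
\[
\omega^2\le C\big(\Lambda^2e^{1/\eta}c_0+\eta^2\big),
\]
which is as small as we wish.

For $j>r$, write $C_iA^j_{ij}=w_{ijj}-C_jA^i_{jj}$. For $i\le r\le3$ this gives
\[
\sum_{j\le n}(C_iA^j_{ij})^2\le\frac{CE_r}\delta,\qquad\Big(\sum_l\psi(S_l)A^i_{ll}\Big)^2\le ZE_r.
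\]
Hence $\sum_{i\le r}|J_i|\le C\omega E_r$ for $r=2,3$. These terms are absorbed by half of the first term of \eqref{e-almost}. This proves (i). It also proves (ii), because in that case every $l>n$ is heavy.

{\it Step 4: the case $r\ge4$.} By \eqref{e-heavy} and $P_{rjl}\ge2\Theta\ge\delta$ for light pairs, the bracket $i=r$ in \eqref{e-Q} is at least $cE_{r,r}+c'|A^r|^2+J_r$. Splitting the first factor of $J_r$ into $j\ge r$ and $j<r$, we get as in Step 3
\[
|J_r|\le C\omega E_{r,r}+C'|A^{<r}||A^r|.
\]
For $i<r$ we have
\[
|J_i|\le C'|A^{<r}|\Big(|A^{\le r}|+\Big(\sum_{r<j\le n}w_{ijj}^2\Big)^{1/2}\Big).
\]
The other terms of the brackets $i<r$ are at least $\frac\xi2\sum_{r<j\le n}w_{ijj}^2-C'|A^{<r}|^2$. Now (iii) follows from the first bound in \eqref{e-I} and Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-area}]
{\it Step 1: a map $f_0$ with $F>0$ everywhere is null-homotopic.} Enlarge $h$ slightly, so that $F>0$ still holds and $\e_1>0$. Run the flow with $0<\e<\e_1/(6k)$. We have $F\le1+S_1$ and $2-F\le3(1-S_1)$, so $C_1^2\ge F(2-F)/3$. By \eqref{e-LF} and Lemmas \ref{l-curv} and \ref{l-grad}, the minimum $\mathfrak m(t)$ of $F$ satisfies
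\begin{equation}\label{e-ode}
\mathfrak m'\ge\tfrac16(\e_1-6k\e)\,\mathfrak m(2-\mathfrak m)
\end{equation}
in the sense of Dini derivatives. So $df$ stays in the compact set $\mathcal K=\{F\ge\mathfrak m(0)\}$.

Consider
\[
G=-e^{-BF}+\sum_{r=4}^n\e_rF_r.
\]
Choose $B$ large, and then $\e_4,\e_5,\dots>0$ successively small. By Lemma \ref{l-grad} (i) and (iii), $LG\ge c'|A|^2$ for Euclidean solutions with $Du\in\mathcal K$. Theorem \ref{t-long} now shows that the flow exists for all time. By \eqref{e-ode}, $\mathfrak m(t)\to2$, that is, $\sup|df_t|\to0$. Hence $f_0$ is null-homotopic.

{\it Step 2: rigidity.} Let $f_0$ be area non-increasing and not null-homotopic. Run the flow with $\e=0$ for a short time $[0,t_0]$. By Lemma \ref{l-contain}, $F\ge0$ and $\Theta>0$ at $t=0$. So $df$ is bounded and $\Theta$ has a positive lower bound on $[0,t_0]$.

We first check that $F\ge0$ persists. Run the same flow with $h$ replaced by $(1-\zeta)h$, for small $\zeta>0$. Initially $F\ge c'\zeta$, and the curvature terms change by $O(\zeta)$. Therefore $\mathfrak m(t)\ge(c'-C't)\zeta$ as long as this is positive, with $c',C'$ independent of $\zeta$. Shrink $t_0$ and let $\zeta\to0$.

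Thus $F\ge0$ and $LF\ge-C'|\nabla F|^2$ on $M\times[0,t_0]$. By Step 1, $F$ vanishes somewhere at time $t_0$. The strong maximum principle gives $F\equiv0$. For $0<t<t_0$, every barrier for $F$ has a local minimum at its point of contact. Hence
\[
\nabla F=0,\qquad0\ge2Q+C_1^2T/8,\qquad Q\ge0.
\]
Since $S_1\le s_0$, we have $C_1\ne0$, so $T=0$. Together with $F=0$ this gives $s_1=\dots=s_n=0$. Thus $f_t$ is a Riemannian submersion.

Lemma \ref{l-grad} (ii) now gives $A^1_{ll}=0$ for $l>n$. At such a point $u_1$ may be any horizontal unit vector and $u_l$ any vertical one. So the fibers are totally geodesic. Letting $t\to0$ gives the same conclusions for $f_0$.

Finally, O'Neill's formulas \cite{ON} give, for a horizontal unit vector $u$,
\[
\Ric^h(df_0u,df_0u)=\Ric^g(u,u)+2\sum_{l>n}K^g(u,u_l)\ge\Ric^g_{\min}+2k\kappa_M.
\]
Since $(\mathbf B_\mu)$ implies $(\mathbf A_\mu)$, this forces $\mu=k$.
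\end{proof}

\subsection{Distance non-increasing maps and the Hopf fibrations}

\begin{proof}[Proof of Theorem \ref{t-dist}]
Take $\theta=1$, $\mu=k$ and the constant $\beta=(1-\e)/2$. Then $s_0=0$, $\beta_*=\frac12$ and $J_i=0$. The map is distance non-increasing exactly when $S_1\ge0$. In that case Lemma \ref{l-psi} and concavity give $P_{ijl}\ge4\e S_1$. By \eqref{e-Q} with $\xi=0$ and \eqref{e-I},
\[
Q_r\ge2\e S_1|A^r|^2-C'|A^{<r}||A^{\le r}|\qquad(1\le r\le n).
\]
If $\e=0$, we also have $Q_1\ge\frac{c_1}2\sum_{l>n}(A^1_{ll})^2$. By \eqref{e-R},
\[
2R_1\ge\e_1-k\e+\frac12\sum_{l=2}^nS_l.
\]

Suppose $S_1>0$ initially. Enlarge $h$ slightly and take $0<\e<\e_1/k$. Then $LS_1\ge c'(1-S_1)$. Theorem \ref{t-long} applies with $G=\sum_{r=1}^n\e_r'F_r$, where $\e_1',\e_2',\dots$ are successively small. So the flow exists for all time, $\min S_1\to1$, and the map is null-homotopic.

If $S_1\ge0$ and the map is not null-homotopic, repeat Step 2 of the previous proof with $S_1$ in place of $F$. This gives $S_1\equiv0$ and $0\ge2Q_1+\frac14\sum_{l=2}^nS_l$. The conclusion follows as before.
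\end{proof}

\begin{proof}[Proof of Corollary \ref{c-hopf}]
By Escobales \cite{Esc} and Ranjan \cite{Ran}, a Riemannian submersion from a round sphere with connected totally geodesic fibers is, up to isometries, a Hopf fibration. Our fibers are connected because the targets are simply connected. The targets have $1\le\kappa_N\le\tau_N=4$ and $\Ric^h=m-1+2k$. So (b) and (c) follow from Theorems \ref{t-area} and \ref{t-dist}.

For (a), let $\pi$ be the Hopf fibration, $\varpi$ the K\"ahler form, and $\mathcal V=\operatorname{vol}(\mathbb S^{2p+1})$. Write $f=\pi\circ\tilde f$ and $\Omega=f^*\varpi=d\alpha$, with $\alpha$ coexact. Since $\pi^*\varpi$ is half the differential of the unit contact form,
\[
\int\alpha\wedge\Omega^p=\tfrac12\,p!\,\mathcal V\deg\tilde f.
\]
As $f$ is area non-increasing, $\Omega$ has comass at most $1$. Hence $|\Omega|^2\le p$ and $|\Omega^p|\le p!$. The first eigenvalue of the Hodge Laplacian on coexact $1$-forms of $\mathbb S^{2p+1}$ is $4p$, and its eigenforms are dual to Killing fields. Therefore $\int|\alpha|^2\le\mathcal V/4$, and
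\[
\Big|\int\alpha\wedge\Omega^p\Big|\le p!\int|\alpha|\le\tfrac12\,p!\,\mathcal V.
\]
If $f$ is not null-homotopic, then $\deg\tilde f\ne0$ and equality holds throughout. So $\lambda_1\cdots\lambda_{2p}=1$, and $\ker df$ is spanned by a Killing field of constant length. The fibers are therefore geodesics. Since $\lambda_i\lambda_j\le1$ for $i\ne j$ and $p\ge2$, we get $\lambda_1=\dots=\lambda_{2p}=1$. Thus $f$ is a Riemannian submersion with totally geodesic fibers.
\end{proof}

\end{document}
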